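\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Soliton Lattice Solutions in Closed Form: All Solvable Potentials and the Elliptic Double Sine-Gordon Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all analytic potentials of a scalar field in one space dimension whose soliton lattices can be written in closed form, that is, by finitely many algebraic operations, quadratures, exponentials and elliptic functions. They fall into three explicit classes. For any other potential a closed form exists for at most countably many values of the integration constant. The meromorphic members are exactly the Darboux--Treibich--Verdier potential and its degenerations. Those among them that are smooth and periodic on the real line form a single family, an elliptic analogue of the double sine-Gordon potential with two more parameters than the Associated Lam\'e potential. We obtain all its lattices, kinks and pulses, together with their energies. Finally, we construct infinitely many smooth periodic solvable potentials that are not meromorphic.
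\end{abstract}

\maketitle

\section{Introduction}

Exact soliton lattices are known for a short list of field theories. It includes the $\phi^4$ and $\phi^6$ models, the sine-Gordon and double sine-Gordon (DSG) models \cite{pawellek}, and their hyperbolic counterparts \cite{dshg}. In each case a change of variable reduces the static equation to an elliptic integral.

Elliptic potentials were added later. The Lam\'e kink appears as an instanton in Ref.~\cite{dunne}. Bena, Khare and Saxena \cite{bks} found the nontopological lattices and the single solitons of the Associated Lam\'e (AL) potential
\begin{equation}
V_{AL}=p\,k^2\sn^2\phi+q\,k^2\,\frac{\cn^2\phi}{\dn^2\phi}+C .
\label{AL}
\end{equation}
They then obtained the topological lattices of the Lam\'e case, and left the elliptic generalization of the DSG model as an open problem \cite{bks2}. Recently Khare and Saxena \cite{ks} found the kinks of the potential $\cn\phi/\dn^2\phi$ and asked for its pulses. All these potentials are special or limiting cases of the Darboux--Treibich--Verdier potential \cite{veselov}. That potential and its degenerations are the one-particle Inozemtsev potentials \cite{inoz,takasaki}, which are known to be solvable by elliptic functions.

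We address the converse question: which potentials have closed-form lattices at all? For a {\em single} first-order autonomous algebraic equation, differential algebra supplies a criterion \cite{rosenlicht,npt,krs}: its time differential must be exact, logarithmic, or pulled back from an elliptic curve. This criterion does not say which potentials pass the test for a continuum of integration constants, and it does not apply to general analytic potentials. The closest classification known to us is that of Chalykh and Veselov \cite{cv}, who determined the rational potentials with constant period.

Our findings are the following. Theorem 1 lists all analytic potentials with closed-form lattices, with no assumption on the form of the potential. Theorem 2 shows that the meromorphic ones are exactly the Inozemtsev potentials. Theorem 3 identifies the smooth periodic ones among these. They form an elliptic DSG family, which is therefore the largest meromorphic extension of Eq.~(\ref{AL}) that is smooth, periodic and solvable. Without meromorphy there are infinitely many further smooth periodic examples.

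The theorems are stated in Sec.~II. Theorem 1 is proved in Sec.~III and Theorem 2 in Sec.~IV. In Sec.~V we prove Theorem 3 and compute the lattices, single solitons and energies of the elliptic DSG family. Section VI gives the nonmeromorphic examples, and Sec.~VII lists some open problems.

\section{The Solvable Potentials}

Let $V$ be nonconstant and analytic on a connected open set. The nonconstant static solutions of $\phi_{tt}-\phi_{xx}=-V'(\phi)$ obey
\begin{equation}
\phi_x^2=2\,[V(\phi)-A],
\label{static}
\end{equation}
where the constant $A$ is called $A^2$ in Ref.~\cite{bks}. Moving solutions follow by a Lorentz boost. We put $v=V(\phi)$ and describe the potential by the derivative of a local inverse, $\psi(v)=d\phi/dv$. With $y=\phi_x$,
\begin{equation}
y^2=2(v-A),\qquad dx=\frac{\psi(v)\,dv}{y}.
\label{dx}
\end{equation}

A function of $x$ is {\em in closed form} if it belongs to the last of a chain of fields $\C=F_0\subset F_1\subset\dots\subset F_N$ of functions meromorphic in some disc. Here $F_{i+1}=F_i(\theta,\theta_x)$, and either $\theta$ is algebraic over $F_i$, or
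\begin{equation}
\theta_x=a\sqrt{G(\theta)},\qquad a\in F_i,\qquad G=1,\quad \theta^2\quad\text{or}\quad 4\theta^3-g_2\theta-g_3 ,
\label{tower}
\end{equation}
with constant $g_2,g_3$. Thus $\theta$ is $\int a\,dx$, or the exponential or a Weierstrass function of this integral. The class contains all elementary functions, Jacobi functions and elliptic integrals, and it is closed under composition. It contains every solution in Refs.~\cite{bks,bks2,ks}. The symbol $\wp(x;g_2,g_3)$ will include the degenerate functions $x^{-2}$ and $c^2/3+c^2/\sinh^2cx$.

We call $V$ {\em solvable} if Eq.~(\ref{static}) has a nonconstant closed-form solution for uncountably many $A\in\C$. An interval of values of $A$ is enough.

\medskip\noindent
{\bf Theorem 1.} {\em $V$ is solvable if and only if $\psi$ has one of the following forms. All sums are finite.}

{\em Case I. For a polynomial $\psi_0$ and constants $a$, $c_{a,j}$,}
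\begin{equation}
\psi=\psi_0(v)+\sum_a\sum_{j\geq1}c_{a,j}\,(v-a)^{-j-1/2}.
\label{caseI}
\end{equation}

{\em Case II. For a nonzero polynomial $\ell$ of degree at most one, integers $n_j$, and points $b_j\in\C\cup\{\infty\}$ (a limit being understood at $\infty$),}
\begin{equation}
\psi=\frac1{\ell(v)}\sum_j n_j\sqrt{\frac{\ell(b_j)}{2(v-b_j)}} .
\label{caseII}
\end{equation}

{\em Case III. For polynomials $g_2(A)$, $g_3(A)$ of degrees at most $2$ and $3$, with $g_2^3\not\equiv27g_3^2$, and functions $X$ and $Y\not\equiv0$ that are rational in $A$ and algebraic in $v$,}
\begin{equation}
2(v-A)\,Y^2=4X^3-g_2X-g_3,\qquad \psi=\frac{\partial_vX}{Y}.
\label{caseIII}
\end{equation}
{\em Here the second equation is no restriction: for every such solution of the first, $\partial_vX/Y$ is nonzero and independent of $A$. For fixed $g_2,g_3$ the resulting functions $\psi$, together with $0$, form a free abelian group of rank at most four.}

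{\em In the three cases, for all but finitely many $A$, every solution is in closed form, and $V(\phi(x))$ is an algebraic function of $x$, of an exponential, or of $\wp(x+x_0;g_2(A),g_3(A))$, respectively.}

\medskip\noindent
{\bf Theorem 2.} {\em A nonconstant potential meromorphic in $\C$ is solvable if and only if, up to an additive constant and a complex affine change of $\phi$, it is one of}
\begin{subequations}\label{list}
\begin{align}
&\alpha_0\wp(\phi)+\alpha_1\wp(\phi+\omega_1)+\alpha_2\wp(\phi+\omega_2)+\alpha_3\wp(\phi+\omega_3),\label{la}\\
&\alpha_0\cos\phi+\alpha_1\cos2\phi+\frac{\alpha_2}{\sin^2(\phi/2)}+\frac{\alpha_3}{\cos^2(\phi/2)},\label{lb}\\
&\alpha_0e^{i\phi}+\alpha_1e^{2i\phi}+\alpha_2e^{-i\phi}+\alpha_3e^{-2i\phi},\label{lc}\\
&\alpha_0\phi^2+\alpha_1\phi^4+\alpha_2\phi^6+\alpha_3\phi^{-2},\label{ld}\\
&\alpha_0\phi+\alpha_1\phi^2+\alpha_2\phi^3+\alpha_3\phi^4,\label{le}
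\end{align}
\end{subequations}
{\em where the $\omega_j$ are the half-periods of $\wp$.}

\medskip\noindent
{\bf Theorem 3.} {\em A nonconstant meromorphic potential that is real, finite and periodic on the real axis is solvable if and only if, after a real affine change of $\phi$,}
\begin{equation}
V=\frac{Q(z)}{P(z)},\qquad z=\frac{\sn(\phi,k)}{\cn(\phi,k)},\qquad P=(1+z^2)(1+k'^2z^2),
\label{edsg}
\end{equation}
{\em with $0\leq k<1$, $k'^2=1-k^2$, and $Q$ a real polynomial of degree at most four.}

\medskip
At $k=0$, Eq.~(\ref{edsg}) is the general DSG potential $f_0+f_1\cos(2\phi-\delta_1)+f_2\cos(4\phi-\delta_2)$. For $k>0$, partial fractions give
\begin{equation}
V=V_{AL}(\phi)+\sn\phi\,\cn\phi\left(r_1+\frac{r_2}{\dn^2\phi}\right),
\label{edsg2}
\end{equation}
with two new real parameters $r_1,r_2$. We call this the {\em elliptic DSG potential}.

Theorem 2 also rules out many familiar models. No polynomial of degree five or more is solvable, except the even sextic. Neither is the triple sine-Gordon potential with fundamental period $2\pi$ and a third harmonic, nor $\sn^4\phi$. The natural three-site extension $\sum_{j=0}^2p_j\sn^2(\phi+2jK/3)$ of Eq.~(\ref{AL}), with $K=K(k)$ and $0<k<1$, is solvable only if the $p_j$ are all equal or only one is nonzero.

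\section{Soliton Lattice Solutions of a General Potential}

\subsection{Reduction to a cubic curve}

Suppose that $V$ is solvable, and let $\KK=\C(V,V',V'',\dots)=\C(v,\psi,\partial_v\psi,\dots)$. Along a nonconstant solution, $\LL=\KK(y)$ becomes a field of functions of $x$, closed under $D=d/dx=(y/\psi)\partial_v$. If the solution is in closed form, then $\LL\subset F_N$, because $v=A+y^2/2$, $\psi=y/v_x$ and $\partial_v=v_x^{-1}D$. Hence $\KK$ has finite transcendence degree. Once one derivative of $\psi$ is algebraic over $v$ and the earlier ones, the later ones generate nothing new. So $\KK$ is finitely generated.

{\em Step 1: some $\wp(x+x_0;g_2,g_3)$ is algebraic over $\LL$.} Statements of this kind are familiar in differential algebra \cite{rosenlicht,npt,krs}, and we give a direct proof.

Let $F=F_i$ be the last field of the chain that is algebraically independent of $\LL$ over $\C$. The next generator $\theta$ obeys Eq.~(\ref{tower}). It is transcendental over $F$ but algebraic over $\LL F$. Since $\C$ is algebraically closed, $\LL$ and $F$ are linearly disjoint over $\C$ \cite{lang}. We may therefore evaluate the elements of $\LL$ at $x_1$ and those of $F$ at an independent point $x_2$. This embeds $\LL F(\theta,\theta_x)$ in the meromorphic functions on a small bidisc. The image is closed under $\partial_1$ and $\partial_2$, and $D$ becomes $\partial_1+\partial_2$.

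Put $c=\partial_1\theta/\sqrt{G(\theta)}$. Then
\[
Dc=\partial_1\big[D\theta/\sqrt{G(\theta)}\,\big]=\partial_1a(x_2)=0 .
\]
Since $c$ represents a function of the single variable $x$, it is a complex number. If $c=0$, then $\theta$ depends only on $x_2$, and fixing $x_1$ in its algebraic equation would make it algebraic over $F$. So $c\neq0$. Fixing a generic $x_2$ instead, we obtain a nonconstant solution of $\theta_x=c\sqrt{G(\theta)}$ that is algebraic over $\LL$. It is a linear function, an exponential or a Weierstrass function, and the claim follows.

{\em Step 2: the function can be taken in $\KK$.} The smooth points $\Theta=(X,W)$ of the cubic $W^2=4X^3-g_2X-g_3$ form a group, with $-(X,W)=(X,-W)$. By the addition theorem, the logarithmic derivative $\lambda(\Theta)=DX/W$ is additive \cite{kolchin}. Step 1 gives a point algebraic over $\LL$ with $\lambda=1$. The sum $\Theta$ of its $m$ conjugates has coordinates in $\LL$, and $\lambda(\Theta)=m$.

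The algebraic closure of $\C(v)$ in $\KK$ is a finite extension, so it has finitely many branch points. Thus $y\notin\KK$ for all but finitely many $A$. The automorphism $\sigma:y\mapsto-y$ of $\LL$ then anticommutes with $D$. The point $\Theta-\Theta^\sigma$ has $\lambda=2m$, and $\sigma$ sends it to its negative. So it has the form $(X,yY)$ with $X,Y\in\KK$ and $Y\neq0$. Rescaling the cubic makes $\lambda=1$, that is,
\begin{equation}
2(v-A)Y^2=4X^3-g_2X-g_3,\qquad \partial_vX=\psi\,Y,\qquad Y\neq0 .
\label{star}
\end{equation}

{\em Step 3: the solution can be taken algebraic in $A$.} A finitely generated algebra with fraction field $\KK$ is a countable union of finite-dimensional spaces. For uncountably many $A$ we can therefore write $X=f_1/f_0$ and $Y=f_2/f_0$, with the $f_i$ in one such space and $f_0f_2\neq0$. Equation (\ref{star}) is then a polynomial system in $A,g_2,g_3$ and the coordinates of the $f_i$. Since $A$ takes infinitely many values on its solution set, this set contains a curve on which $A$ is not constant.

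We obtain a smooth complete curve $\BB$ over $\C$, functions $A,g_2,g_3\in\C(\BB)$ with $A$ nonconstant, and $X,Y\in\KK(\BB)$ satisfying Eq.~(\ref{star}). Passing to a finite cover, we may assume that the roots $e_1,e_2,e_3$ of the cubic lie in $\C(\BB)$.

\subsection{A local estimate}

We regard $X$ and $Y$ as functions on $\BB$ with coefficients in the algebraic closure $\bar\KK$, whose constants under $\partial_v$ are $\C$. At a point of this curve, put $|f|=2^{-\operatorname{ord}f}$. The points are of two kinds. The {\em fixed} points are those defined over $\C$. At a {\em moving} point, $A$ takes a value $a\in\bar\KK\setminus\C$. There $A-a$ is a local parameter, and every nonzero element of $\C(\BB)$ has order zero.

Let $\xi$ be a derivation of $\bar\KK$ over $\C$, extended by zero on $\C(\BB)$, and put $h=\xi X/Y$. The following lemma uses only the first equation in (\ref{star}).

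\medskip\noindent
{\bf Lemma.} {\em (a) At a fixed point, and at a moving point with $\xi a=0$,}
\begin{equation}
|h|^2\max_i|e_i|\leq|v-A| .
\label{key}
\end{equation}
{\em (b) $h$ is finite at every moving point where $X$ is not equal to a multiple root of the cubic.}

\medskip
{\em Proof.} (a) Here $\xi$ annihilates a local parameter, so $|\xi f|\leq|f|$ for every $f$. As $\xi e_i=0$, we have $|\xi X|\leq|X-e_i|$ for each $i$. Therefore
\[
|h|^2=\frac{|v-A|\,|\xi X|^2}{\prod_i|X-e_i|}\leq\frac{|v-A|}{\max_i|X-e_i|}.
\]
Since $\sum e_i=0$, we have $\max|X-e_i|\geq\max|e_i-e_j|=\max|e_i|$.

(b) The derivation $\xi$ lowers orders by at most one, and it keeps finite functions finite. Let $\nu\in\{0,1\}$ be the order of $v-A$. If $X$ has a pole of order $n$, then $Y$ has a pole of integer order $(3n+\nu)/2\geq n+1$. If $X-e_i$ has a zero of order $n\geq1$, with $e_i$ a simple root, then $Y$ has integer order $(n-\nu)/2\leq n-1$. Otherwise $X$ is finite and $Y$ has order zero. In each case $h$ is finite. $\square$

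\subsection{Case I : $g_2=g_3=0$}

Equation (\ref{star}) gives $\partial_v(-2X/yY)=\psi/y$. Thus $x=yU$ up to a constant, where $U=-X/[(v-A)Y]$ obeys
\begin{equation}
2(v-A)\,\partial_vU+U=\psi .
\label{U}
\end{equation}
This equation is linear, so we may average $U$ over its conjugates and assume $U\in\KK(A)$.

A pole of $U$ of order $n$ at a moving point $A=a\neq v$ would give the left side a pole of order $n+1$. At $A=v$ the leading coefficient of a pole is multiplied by $1-2n\neq0$. So all poles are fixed:
\[
U=\sum_{j\geq0}u_jA^j+\sum_{a\in\C}\sum_{j\geq1}u_{a,j}(A-a)^{-j}.
\]
With primes denoting $\partial_v$, Eq.~(\ref{U}) gives, for $j\geq1$,
\[
2vu_j'+u_j=2u_{j-1}',\qquad 2(v-a)u_{a,j}'+u_{a,j}=2u_{a,j+1}',
\]
and $\psi=2vu_0'+u_0-2\sum_au_{a,1}'$. The operator $2(v-a)\partial_v+1$ multiplies $(v-a)^{-m-1/2}$ by $-2m$. By downward induction on $j$, each $u_j$ is a polynomial and each $u_{a,j}$ is a combination of the powers $(v-a)^{-m-1/2}$ with $m\geq0$. This proves Eq.~(\ref{caseI}).

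Conversely, $v^jdv/y$ is a polynomial times $dy$. For $j\geq1$ and $A\neq a$, the form $(v-a)^{-j-1/2}dv/y$ is a polynomial in $\tau=y/\sqrt{v-a}$ times $d\tau$. Hence $x$ is algebraic in $v$, and $v$ is algebraic in $x$. Here and below, once $v(x)$ is in closed form, so is $\phi=\int\sqrt{2(v-A)}\,dx$.

\subsection{Cases II and III : $g_2$ and $g_3$ not both zero}

{\em The function $\psi$ is algebraic.} First, $X$ cannot equal a double root $e$ at a moving point. If $X-e$ had order $n\geq1$ there, $Y$ would have order $n$. But $\partial_vX$ would have order exactly $n-1$, since $\partial_va\neq0$. This contradicts $\partial_vX=\psi Y$.

Now let $\xi$ be any derivation with $\xi v=0$. Choose a root $e_1\not\equiv0$, and consider
\[
f=\frac{h^2e_1}{v-A}.
\]
By the Lemma, $f$ is finite at the fixed points and at the moving points with $a\neq v$. At a point with $A=v$, part (a) forces $h$ to vanish, so $f$ vanishes too. A function on a complete curve with a zero and no poles is identically zero. Hence $\xi X=0$ for all such $\xi$. The value of $X$ at a generic point of $\BB(\C)$ is therefore algebraic over $\C(v)$. So are the values of $Y$ and $\partial_vX$, and so is $\psi$.

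{\em The data can be taken rational in $A$.} Now $\KK=\C(v,\psi)$ is the function field of a compact Riemann surface. Let $C_A$ be its double cover $y^2=2(v-A)$, and let $\Pi_A$ be the group of periods of $dx$ along closed paths on $C_A$ that avoid the poles of $dx$.

Outside a finite subset of $\BB(\C)$, the pair $(X,yY)$ is a nonconstant map from $C_A$ to the cubic, and it pulls $dX/W$ back to $dx$. So $\Pi_A$ has finite index in the period group of $\wp(\,\cdot\,;g_2,g_3)$. Outside a finite set the punctured surfaces $C_A$ form a locally trivial family, so this subgroup is locally constant in a continuous basis.

Measure $x$ from a turning point $y=0$. Any two turning points differ in $x$ by an element of $\frac12\Pi_A$. Hence the Weierstrass function of $x$ with period group $\frac12\Pi_A$ does not depend on this choice, and it is even in $y$. It is a single-valued function of $A$ and of the point $(v,\psi)$, and its invariants are single-valued functions of $A$. They arise from $X,g_2,g_3$ by a half-period shift and a transformation of fixed order, so they are also algebraic. Thus they are rational. Using them as new data in Eq.~(\ref{star}), we may assume
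\begin{equation}
g_2,g_3\in\C(A),\qquad X,Y\in\KK(A).
\label{rat}
\end{equation}

{\em The degrees are bounded.} Apply Eq.~(\ref{key}) at the fixed points with $\xi=\partial_v$. Then $h=\psi$ and $|h|=1$. So the $e_i$ are finite at finite $A$, and they are $O(A)$ at infinity. Hence $g_2$ and $g_3$ are polynomials of degrees at most $2$ and $3$.

\subsubsection*{Case II : $g_2^3\equiv27g_3^2$}

The double root $e=-3g_3/2g_2$ is rational, so $\ell(A)=3e$ is a nonzero polynomial of degree at most one. With $c^2=\ell(A)$ we have $X=e+c^2/\sinh^2cx$, and
\[
\coth cx=-\frac{s\,Y}{2(X-e)},\qquad s=\frac yc,\qquad s^2=\frac{2(v-A)}{\ell(A)} .
\]
Since $A$ is a rational function of $s^2$, the function $w=e^{2cx}$ is rational in $s$, and $w(-s)=1/w(s)$. Therefore
\begin{equation}
w=\pm\prod_j\left(\frac{s+s_j}{s-s_j}\right)^{n_j},\qquad s_j\neq0,\infty .
\label{w}
\end{equation}
We saw that $X\neq e$ at moving points, so the zeros and poles of $w$ lie over fixed values $A=b_j$. Thus $s_j^2=2(v-b_j)/\ell(b_j)$. The identity $(v-A)\ell(b)-(v-b)\ell(A)=(b-A)\ell(v)$ gives
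\[
\partial_v\ln\frac{s+s_j}{s-s_j}=\frac{2}{\ell(v)\,s\,s_j}.
\]
Comparing with $\partial_v\ln w=2\psi/s$, we obtain Eq.~(\ref{caseII}). Conversely, if $\psi$ has the form (\ref{caseII}), the same computation shows that $e^{2cx}$ is a constant multiple of the algebraic function (\ref{w}).

\subsubsection*{Case III : $g_2^3\not\equiv27g_3^2$}

We have already derived Eq.~(\ref{caseIII}). For the converse, take any solution of its first equation with $Y\not\equiv0$. Then $h=\partial_vX/Y$ is rational in $A$, and by Lemma (b) it has no moving poles.

The degree bounds give $\max|e_i|\geq|A-a|$ at a finite fixed point $a$, and $\max|e_i|\geq1$ at infinity. By Eq.~(\ref{key}), a pole of $h$ at such a point has order at most $1/2$ in $A$, so there is none. Hence $h$ is independent of $A$. If $h$ were zero, then $X$ and $2(v-A)Y^2$ would lie in $\C(A)$. This is impossible, because the latter has odd order at $A=v$.

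With $\psi=h$ we have $dX/(yY)=dx$, and so
\begin{equation}
X\big(A,V(\phi(x))\big)=\wp\big(x+x_0;g_2(A),g_3(A)\big).
\label{general}
\end{equation}
For all but finitely many $A$ this determines $V(\phi(x))$ algebraically.

Finally, the substitution $\tilde X=2(v-A)X$, $\tilde W=4(v-A)^2Y$ gives
\[
\tilde W^2=4\tilde X^3-4(v-A)^2g_2\,\tilde X-8(v-A)^3g_3 .
\]
The coefficients have degrees at most $4$ and $6$ in $A$. So this is a rational elliptic surface over the algebraic closure of $\C(v)$, with a fiber of type $I_0^*$ at $A=v$. The group of sections of a rational elliptic surface is finitely generated, of rank $8-\sum(m_b-1)$, where $m_b$ is the number of components of the fiber at $b$ \cite{shioda}. An $I_0^*$ fiber has five components, so the rank is at most four. The map from sections to functions $\psi$ is additive, since $\psi/y$ is a logarithmic derivative. This completes the proof of Theorem 1.

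The group is generated by sections with $\tilde X$ a polynomial of degree at most two \cite{shioda}. For given $g_2,g_3$, all admissible $\psi$ can therefore be found by solving one finite algebraic system. Cubics with these degree bounds are also known as the Seiberg--Witten curves with four flavors \cite{sw}.

\subsection{The size of the periods}

We record a consequence for use below.

\medskip\noindent
{\bf Corollary.} {\em If $V$ is solvable, there is $\kappa>0$ such that, for all large $|A|$, the periods of $dx$ on $C_A$ form a discrete group whose nonzero elements have modulus at least $\kappa|A|^{-1/2}$.}

\medskip
In Case I, $x=yU$ is single valued and all periods vanish. In the other cases, by Eq.~(\ref{rat}), they are periods of $\wp(\,\cdot\,;g_2(A),g_3(A))$. After multiplication by $\sqrt A$ they are periods of a Weierstrass function with the bounded invariants $g_2/A^2$ and $g_3/A^3$. The Laurent series of such a function converges in a fixed punctured disc, which therefore contains no period.

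\section{Meromorphic Potentials}

Each potential in Eq.~(\ref{list}) can be written as
\begin{equation}
V=\frac{Q(z)}{P(z)},\qquad z_\phi^2=P(z),\qquad \deg P,\ \deg Q\leq4,
\label{PQ}
\end{equation}
with $z=\wp(\phi)$, $\cos\phi$, $e^{i\phi}$, $\phi^2$ and $\phi$, respectively. Then
\begin{equation}
z_x^2=R(z)\equiv2\,[Q(z)-A\,P(z)],
\label{R}
\end{equation}
so $z(x)$ is an elliptic function, possibly degenerate. This is the known half of Theorem 2.

Now let $V$ be meromorphic and solvable. By Theorem 1, $V$ and $V'$ are algebraically dependent. By the Briot--Bouquet theorem \cite{eln}, a meromorphic function with this property is rational, rational in an exponential, or elliptic. So $V$ is a function on the sphere of $\phi$, on the sphere of $e^{i\phi}$, or on the torus $\C/\Lambda$. We take $2\pi$ to be the fundamental period in the second case, and $\Lambda$ to be the full period lattice in the third.

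Near a pole of order $n$ on this surface, choose a coordinate $t$ with $V=t^{-n}$, and write
\[
d\phi=\sum_{m\geq m_0}c_mt^{m-1}dt,\qquad c_{m_0}\neq0 .
\]
Here $m_0=1$ at a finite value of $\phi$, $m_0=0$ at $e^{i\phi}=0$ or $\infty$, and $m_0=-1$ at $\phi=\infty$ for a rational potential. In the last case we assume $n\geq3$.

For large $A$ there are $n$ turning points $t_j=\epsilon^jt_0$ nearby, with $\epsilon=e^{2\pi i/n}$ and $t_0^n=1/A$. Twice the integral of $dx$ from $t_j$ to $t_{j+1}$ is a period $T_j$. Deform the path into the two radii through $t=0$. On each radius the substitution $\tau=At^n$ gives Euler Beta integrals, and the branch of $t^{-n/2}$ changes sign from one radius to the next. Up to sign,
\begin{equation}
T_j=\frac{\sqrt2}{n\sqrt A}\sum_{m\geq m_0}c_m\,{\rm B}\!\left(\frac mn+\frac12,\frac12\right)(1+\epsilon^m)\,t_j^m .
\label{T}
\end{equation}
None of the Beta factors vanishes.

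\subsection{Case 1 : a pole at finite $\phi$}

Here $T_0=o(|A|^{-1/2})$, so the Corollary gives $T_0\equiv0$. Thus $c_m(1+\epsilon^m)=0$ for all $m$. Taking $m=1$ gives $n=2$, and then $c_m=0$ for even $m$. So $\phi-\phi_0$ is odd in $t$, where $\phi_0$ is the position of the pole. Hence {\em every finite pole is double, and $V$ is even about it}. In particular, twice the difference of two poles is a period of $V$.

\subsection{Case 2 : a pole at $e^{i\phi}=0$ or $\infty$}

Now $T_1-T_0=o(|A|^{-1/2})$, so it vanishes. Hence $c_m=0$ unless $\epsilon^{2m}=1$. Since $c_0=\pm i$, the rotation $t\to\epsilon^2t$ shifts $\phi$ by $\pm4\pi/n$ and preserves $V$. The fundamental period is $2\pi$, so $n\leq2$.

\subsection{Case 3 : a pole at $\phi=\infty$ of order $n\geq3$}

Any three elements of a discrete subgroup of $\C$ satisfy a nontrivial integer relation. There are only countably many possible relations, and the $T_j$ are analytic in $A$. So among any three periods some relation holds identically in $A$.

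The leading term of $T_j$ is a nonzero multiple of $\epsilon^{-j}$, with a factor independent of $j$. A relation among $T_0,T_1,T_2$ therefore shows that $\epsilon$ has degree at most two over $\mathbb Q$. Hence $n=3$, $4$ or $6$.

For $n=6$, the leading term of $T_0+T_3$ cancels, while those of $T_0$ and $T_1$ are independent over $\mathbb R$. A relation among these three periods then forces $T_0+T_3\equiv0$. For even $m$ we have $1+\epsilon^m\neq0$, and so $c_m=0$. Thus $V$ is even about some point.

\subsection{The list}

If $V$ is elliptic, Case 1 places all its poles at the half-periods relative to one of them. Subtracting the principal parts leaves a constant, which gives Eq.~(\ref{la}).

Let $V$ be rational in $e^{i\phi}$. If it has no finite pole, Case 2 gives Eq.~(\ref{lc}). If it has one, place it at $0$. Then $V$ is even and all its finite poles lie in $\pi\mathbb Z$, and Case 2 gives Eq.~(\ref{lb}).

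A nonconstant rational function has at most one center of symmetry, and hence here at most one finite pole. Cases 1 and 3 then give Eq.~(\ref{ld}) or Eq.~(\ref{le}). This proves Theorem 2.

\section{Soliton Lattice and Single Soliton Solutions of the Elliptic DSG Potential}

\subsection{The smooth periodic potentials}

The potential (\ref{edsg}) has the form (\ref{PQ}), so it is solvable. Conversely, let $V$ be solvable and as in Theorem 3. Its set of poles is invariant under complex conjugation.

If $V$ is simply periodic, its finite poles lie on one horizontal line, which would have to be the real axis. So there are none, and Eq.~(\ref{lc}) gives the case $k=0$ after doubling the angle.

If $V$ is elliptic with a pole at $\phi_0$, then $2\bar\phi_0\equiv2\phi_0$ modulo $\Lambda$. So the reflection $\phi\to2\phi_0-\phi$ commutes with conjugation on the torus. The quotient is a real curve of genus zero with real points. We can therefore choose a real coordinate $z$ on it, and Eq.~(\ref{PQ}) holds with real $P$ and $Q$, the four roots of $P$ being distinct.

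Suppose that $P$ has real roots. The real $\phi$ axis is then mapped onto an arc between two of them, and a real M\"obius transformation makes this arc $[0,\infty]$. Now $P=zP_2(z)$, with $P_2$ quadratic and positive on the arc. Since $V$ is finite at both ends, $V=Q_2/P_2$ with $\deg Q_2\leq2$. The variable $\tilde z=\sqrt z$ obeys $\tilde z_\phi^2=P_2(\tilde z^2)/4$. This is again Eq.~(\ref{PQ}), with a quartic that has no real roots.

We may thus assume $P>0$. A real M\"obius transformation moves its two roots in the upper half plane to $i$ and $i/k'$, with $0<k'<1$. After a real affine change of $\phi$ we have $z=\sn\phi/\cn\phi$. This proves Theorem 3.

The potential $\cn\phi/\dn^2\phi$ of Ref.~\cite{ks} has the form (\ref{PQ}) with $z=\cn\phi$. By this reduction it belongs to the family (\ref{edsg}), so the formulas below also give its lattices and pulses.

\subsection{Soliton lattice solutions}

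Write the quartic (\ref{R}) as $R=a_0z^4+4a_1z^3+6a_2z^2+4a_3z+a_4$. Its invariants are
\[
g_2=a_0a_4-4a_1a_3+3a_2^2,\qquad
g_3=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4 .
\]
Choose a real $z_0$ with $R(z_0)\geq0$. Weierstrass's inversion formula \cite{ww} gives
\begin{equation}
\frac{\sn\phi}{\cn\phi}=z_0+
\frac{\mp\sqrt{R}\;\wp'(x)+\frac12R'\left[\wp(x)-\frac1{24}R''\right]+\frac1{24}RR'''}
{2\left[\wp(x)-\frac1{24}R''\right]^2-\frac1{48}RR''''},
\label{lattice}
\end{equation}
where $R$ and its derivatives are evaluated at $z_0$. For $A$ not a critical value of $V$ on the real axis, $z(x)$ has the real period $2\omega$ of $\wp$. There are two regimes.

{\bf Topological lattices, $A<V_{min}$ :} Here $R>0$, and $z$ runs once around the real projective line in each period. So $\phi$ changes by $2K$.

{\bf Nontopological lattices, $V_{min}<A<V_{max}$ :} The field oscillates across one component of the set $V\geq A$. If there are two components in a period of $V$, the two lattices have the same spatial period.

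For $r_1=r_2=0$ the second regime contains the lattices of Ref.~\cite{bks}. It also supplies a lattice in their Case II.2(ii), where none is reported. In that range the field oscillates about the higher maximum.

We now compute the energy per period, $E_{SL}=\int_0^{2\omega}(2V-A)\,dx$. We take $k>0$ and $g_2^3\neq27g_3^2$, since the remaining periodic cases follow by continuity. The elliptic function $V(\phi(x))$ has at most eight poles $x_l$ in a period cell. They are simple, and they occur where $z=\pm i$ or $\pm i/k'$. At these points $z_x^2=2Q$, so the residues are
\begin{equation}
\rho_l=\frac{z_x}{2P'(z)}\bigg|_{x=x_l}=\pm\frac{\sqrt{2Q(z)}}{2P'(z)},
\label{res}
\end{equation}
which do not depend on $A$. With $V_0=V(\phi(0))$,
\[
V=V_0+\sum_l\rho_l\,[\zeta(x-x_l)+\zeta(x_l)].
\]

Choose all $x_l$ in the strip $0<\operatorname{Im}x<H$, where $H$ is the least positive imaginary part of a period. The quasiperiodicity of the Weierstrass $\sigma$ function gives
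\[
\int_0^{2\omega}\zeta(x-x_l)\,dx=2\zeta(\omega)(\omega-x_l)+i\pi M,
\]
with an odd integer $M$ that is constant throughout the strip. Since $\sum\rho_l=0$, we find in both regimes
\begin{equation}
E_{SL}=2\omega\,(2V_0-A)+4\sum_l\rho_l\,\big[\omega\,\zeta(x_l)-\zeta(\omega)\,x_l\big].
\label{ESL}
\end{equation}

\subsection{Single soliton solutions}

A single soliton tends to a critical point $\phi_*$ of $V$, and it has $A=V(\phi_*)$. Then $R$ has a multiple root $z_*$. Put $w=1/(z-z_*)$, or $w=z$ if $z_*=\infty$. Equation (\ref{R}) becomes
\begin{equation}
w_x^2=\mu^2w^2+2\beta w+\gamma,\qquad \mu^2=V''(\phi_*).
\label{quad}
\end{equation}
For finite $z_*$, the coefficients are $\beta=R'''(z_*)/12$ and $\gamma=R''''/24$. No real solution approaches $\phi_*$ if $\mu^2<0$. Let $\Delta=\beta^2-\gamma\mu^2$. Up to translation and reflection of $x$, the solutions are the following.

{\bf $\mu>0$, $\Delta<0$ :} $\mu^2w+\beta=\sqrt{-\Delta}\,\sinh\mu x$. This is a topological kink across a full period $2K$.

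{\bf $\mu>0$, $\Delta=0$ :} $\mu^2w+\beta=\pm e^{\mu x}$. There are two degenerate minima in each period, and the two signs give the two kinks that join them.

{\bf $\mu>0$, $\Delta>0$ :} $\mu^2w+\beta=\pm\sqrt\Delta\,\cosh\mu x$. These are two pulses, one on each side of a metastable minimum.

{\bf $\mu=0$, $\beta\neq0$ :} $w=\beta x^2/2-\gamma/(2\beta)$. This is a pulse with power-law tails.

{\bf $\mu=\beta=0$, $\gamma>0$ :} $w=\sqrt\gamma\,x$. This is a kink with power-law tails.

The energy above the asymptotic state is $E=2\int(V-A)\,dx$. For $k>0$ the residues of $V$ are still given by Eq.~(\ref{res}), and the poles $x_l$ are now elementary. For $\mu>0$ the integrand has period $2\pi i/\mu$, and we integrate $x(V-A)$ around the strip of this height. For $\mu=0$ we close the contour in the upper half plane. The results are
\begin{equation}
E=-2\mu\!\!\sum_{0<\operatorname{Im}x_l<2\pi/\mu}\!\!\rho_l\,x_l\quad(\mu>0),\qquad
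E=4\pi i\sum_{\operatorname{Im}x_l>0}\rho_l\quad(\mu=0).
\label{EK}
\end{equation}

\subsubsection*{Lam\'e limit}

As a check, take $V=\cn^2\phi$ and $A=0$. Then $Q=1+k'^2z^2$, $\mu=\sqrt2\,k'$ and $z=\sinh(\mu x)/k'$. With $\alpha=\arcsin k'$, the poles lie at $-i\mu x_l=\alpha$, $\pi-\alpha$, $\pi+\alpha$ and $2\pi-\alpha$. Their residues are $\pm\sqrt2/(4ik)$, alternating and starting with the plus sign. Equation (\ref{EK}) gives $E=(2\sqrt2/k)\arcsin k$. This agrees with the type II Lam\'e kink of Ref.~\cite{bks} for $|p|k^2=1$.

\section{Solvable Periodic Potentials That Are Not Meromorphic}

The group structure in Case III yields potentials outside the list (\ref{list}). Take the AL potential with $0<k<1$, $p>0$ and $q=-p\Gamma^2<0$, and let $d=\dn^2\phi$. Then
\[
V_{AL}=p\left(\frac{\Gamma^2k'^2}{d}-d\right)+{\rm const},\qquad d_\phi^2=4d(1-d)(d-k'^2).
\]
The potential is unchanged by $d\to\hat d=-\Gamma^2k'^2/d$. The value $\hat d$ defines a second branch $\hat\phi$ of the inverse potential. Substituting it in the equation for $d_\phi$ gives
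\[
\frac{d\hat\phi}{d\phi}=f(\phi)=\frac{\Gamma k^2\sn\phi\,\cn\phi}{\sqrt{(d+\Gamma^2)(d+\Gamma^2k'^2)}} .
\]
On the real axis $f$ is analytic, odd and $2K$-periodic. Also $|f|<1$, because $\Gamma^2(1-d)(d-k'^2)<\Gamma^2d$.

For any rational $\lambda$ with $0<|\lambda|<1$, define
\begin{equation}
\Phi=\phi+\lambda\int_0^\phi f(\tilde\phi)\,d\tilde\phi,\qquad V_\lambda(\Phi)=V_{AL}(\phi).
\label{shear}
\end{equation}
The map $\phi\to\Phi$ is an analytic diffeomorphism of the real line, and it commutes with translation by $2K$. So $V_\lambda$ is real analytic and periodic. It is a shear of $V_{AL}$, of the kind known to preserve the periods of oscillation \cite{ll,treschev}. This particular shear also preserves solvability.

Indeed, for $V_\lambda$ the quadrature (\ref{dx}) reads $x=x_1+\lambda x_2$, with $dx_1=d\phi/y$ and $dx_2=d\hat\phi/y$. By Eq.~(\ref{R}) with $z=d$, both are elliptic integrals of the first kind for the {\em same} quartic, with upper limits $d$ and $\hat d$. So $\wp(x_1)$ and $\wp(x_2)$ are algebraic in $v$. Since $\lambda$ is rational, the addition and division theorems show that $\wp(x)$ is algebraic in $v$ as well.

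To see that $V_\lambda$ is not meromorphic, consider the equation $\lambda^2f^2=1$, that is,
\[
(d+\Gamma^2)(d+\Gamma^2k'^2)+\lambda^2\Gamma^2(d-1)(d-k'^2)=0 .
\]
This quadratic has a root $d_*$, and no root equals $0$, $1$, $k'^2$, $-\Gamma^2$ or $-\Gamma^2k'^2$. As $f$ is odd, we can continue $\Phi$ to a point with $d=d_*$ at which $\Phi'=1+\lambda f=0$. There $V_{AL}$ is finite. Moreover $V_{AL}'\neq0$, since otherwise $\hat d=d$ and $f^2=1$. If $V_\lambda$ were meromorphic, the identity $V_\lambda(\Phi(\phi))=V_{AL}(\phi)$ would persist along the path and would force $V_{AL}'=0$ at that point. This is a contradiction.

\section{Conclusion}

We have classified the analytic potentials whose soliton lattices have a closed form. Among meromorphic potentials the Darboux--Treibich--Verdier family and its degenerations are the only ones. In the smooth periodic case this leaves the elliptic DSG potential, whose static solutions and energies are given by Eqs.~(\ref{lattice})--(\ref{EK}). Dropping meromorphy admits infinitely many further smooth periodic models.

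The theorems allow a countable set of exceptional values of $A$, so they do not restrict potentials for which only the single kink is explicit. The exceptional set can be infinite. For $V=\tanh\phi$, the quadrature is a sum of two logarithms, which combine into one whenever $\sqrt{(A-1)/(A+1)}$ is rational. It would be interesting to know when this set is finite, and whether the list grows if theta functions of higher genus are admitted. The stability and the statistical mechanics of the new lattices also remain to be studied.

\end{document}
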